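\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\ee{\mathrm e}
\newcommand\ii{\mathrm i}
\newcommand\eps{\varepsilon}
\newcommand\ceps{\check\varepsilon}
\newcommand\weps{\widehat\varepsilon}
\newcommand\K{\mathcal K}
\newcommand\Lc{\mathcal L}
\newcommand\M{\mathcal M}
\newcommand\Rc{\mathcal R}
\newcommand\Zc{\mathcal Z}
\newcommand\Ord{\mathcal O}
\newcommand\Df{\mathrm D}
\newcommand\scp[2]{\langle#1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Exponentially small splitting for whiskered tori with quadratic
frequency ratio: a proof by shortest lattice vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic estimates of Delshams, Gonchenko and
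Guti\'errez for the splitting of the whiskers of a torus with fast frequencies
$(1,\Omega)/\sqrt\eps$, where $\Omega$ is any quadratic irrational. Like them,
we start from the known upper bound for the error of the Poincar\'e--Melnikov
method. We then use that the exponent governing the $k$-th harmonic is a norm
of $k$. The dominant harmonics are the shortest vectors of $\Z^2$ for this
norm, and no classification of resonances is needed. The two shortest vectors
form a basis, so that away from the transition values the splitting function
has exactly four zeros, for every quadratic $\Omega$. We also correct one point
of the original statement: the upper estimate for the transversality fails at
two of the zeros, for some $\eps$ near the corners of the first exponent
function.

\medskip\noindent\emph{Keywords}: splitting of separatrices, transverse
homoclinic orbits, quadratic frequency ratio, successive minima.
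\end{abstract}

\section{Introduction and setup}

\subsection{Background and state of the art}

The subject of this paper is the \emph{splitting of separatrices} of a
2-dimensional whiskered torus, in a Hamiltonian $H_0+\mu H_1$ with 3 degrees of
freedom. The torus has \emph{fast frequencies}
\[
  \omega_\eps=\frac{\omega}{\sqrt\eps}\,,\qquad\omega=(1,\Omega),
\]
where $\Omega\in(0,1)$ is a \emph{quadratic irrational number}, and
$\mu=\eps^r$. One asks how far apart the perturbed whiskers are, and how
transverse their intersections are.

The Poincar\'e--Melnikov method predicts quantities that are exponentially
small in $\eps$. Following Lazutkin \cite{Laz03}, such a prediction is
justified by bounding its error on a complex domain. With two frequencies,
small divisors make the dominant harmonics change as $\eps\to0$. This was
observed in \cite{Sim94} and proved for a forced pendulum in \cite{DGJS97}; see
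\cite{Sau01,LMS03} for the Hamilton--Jacobi approach. For the model considered
here, the error was bounded in \cite{DGS04} for any Diophantine frequency
vector. Asymptotic estimates followed for the golden ratio \cite{DG04} and
other particular quadratic ratios \cite{DG03}. The role of continued fractions
for more general ratios is studied in \cite{DGG14,FSV19}.

Arbitrary quadratic ratios were treated by Delshams, Gonchenko and Guti\'errez
\cite[Th.~1]{DGG16}. Their proof sorts the integer vectors into resonant
sequences, finds the asymptotics of each sequence, and compares primary with
secondary resonances. The sum of the non-dominant harmonics is bounded by
adapting lemmas of \cite{DG03,DG04}.

Our aim is to replace all of this by one observation. The $k$-th harmonic has
size roughly $\ee^{-\beta_k}$, where
\begin{equation}\label{eq:beta}
  \beta_k=\rho|k|+\frac\pi2\,|\scp k{\omega_\eps}|,
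\end{equation}
and this is a \emph{norm} of $k$. After a negligible modification, the norm is
exactly self-similar in $\eps$. Its two shortest independent integer vectors
form a \emph{basis} of $\Z^2$. In that basis, all the other harmonics are
bounded by one convergent series that does not depend on $\eps$.

The tools are classical. The norms we use are those of Minkowski's diagonal
continued fraction \cite{Min01}; see \cite{AD19} for a modern account,
including a basis property close to our Lemma~\ref{lm:basis}(b). The basis
argument is the reduction step of Lagrange and Gauss. From
\cite{DG03,DG04,DGG16} we keep the matrix $U$ and the bounds given by its best
orbit, the transverse crossing of the graphs of the exponents, the use of the
two dominant phases as coordinates, and the estimate of an eigenvalue through
determinant and trace.

\subsection{Setup}

For $(x,y,\varphi,I)\in\T\times\R\times\T^2\times\R^2$, let
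\begin{equation}\label{eq:H}
\begin{gathered}
  H=\scp{\omega_\eps}I+\tfrac12\scp{\Lambda I}I+\tfrac12y^2+\cos x-1
    +\mu f(\varphi)\cos x,\\
  f(\varphi)=\sum_{k\in\Zc}\ee^{-\rho|k|}\cos(\scp k\varphi-\sigma_k).
\end{gathered}
\end{equation}
Here $\rho>0$, the phases $\sigma_k$ are arbitrary, $|k|=|k_1|+|k_2|$, and
$\Zc$ is the set of $k\in\Z^2$ with $k_2>0$, or $k_2=0$ and $k_1\ge0$. The
symmetric matrix $\Lambda$ satisfies the isoenergetic condition
$\det\left(\begin{smallmatrix}\Lambda&\omega\\
\omega^\top&0\end{smallmatrix}\right)\ne0$. Throughout the paper,
\[
  \delta:=\eps^{1/4}.
\]
We write $a\preceq b$ if $a\le Cb$ with $C$ independent of $\eps$ and of the
integer vectors involved, and $a\sim b$ if $a\preceq b\preceq a$.

For $\mu=0$, the whiskers of the torus $x=y=0$, $I=0$ coincide along the
separatrix $x_0(s)=4\arctan\ee^s$. For small $\mu$ the torus and its whiskers
persist. As in \cite{DGG16}, the \emph{splitting function} $\M(\theta)$,
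$\theta\in\T^2$, is the difference between the actions of the two whiskers on
the section $s=0$, in the flow-box coordinates of \cite{DGS04}. It is the
gradient of the \emph{splitting potential}, $\M=\nabla\Lc$ \cite{Eli94,DG00},
and its simple zeros give transverse homoclinic orbits. To first order, $\Lc$
is $\mu$ times the \emph{Melnikov potential}
\[
  L(\theta)=\int_{-\infty}^\infty\frac{2f(\theta+t\omega_\eps)}{\cosh^2t}\,
  \mathrm dt
  =\mathrm{const}+\sum_{k\in\Zc\setminus\{0\}}L_k\cos(\scp k\theta-\sigma_k).
\]
By residues, and since $x/\sinh x\sim(1+x)\ee^{-x}$ for $x>0$,
\begin{equation}\label{eq:Lk}
  L_k=\frac{2\pi|\scp k{\omega_\eps}|\,\ee^{-\rho|k|}}
           {\sinh(\frac\pi2|\scp k{\omega_\eps}|)}
  \sim(1+|\scp k{\omega_\eps}|)\,\ee^{-\beta_k}.
\end{equation}

We quote one result, the error bound that comes with the construction of $\M$.
It is \cite[Th.~10]{DGS04}, specialized to~\eqref{eq:H} with loss of
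analyticity $\delta=\eps^{1/4}$, as in \cite{DG04}.

\begin{theorem}[Delshams, Guti\'errez, Seara]\label{thm:DGS}
Let $\mu=\eps^r$ with $r>3$, let $\eps$ be small, and put
$\Rc=\M-\mu\nabla L$. There is a real number $\nu=1+\Ord(\delta)$ such that
$(s,\theta)\mapsto\Rc(\theta-\nu s\,\omega_\eps)$ extends analytically to
\[
  |\mathrm{Re}\,s|\ \text{small},\qquad
  |\mathrm{Im}\,s|\le\tfrac\pi2-\delta,\qquad
  |\mathrm{Im}\,\theta_1|,\,|\mathrm{Im}\,\theta_2|\le\rho-\delta,
\]
and is $\Ord(\mu^2\delta^{-14})$ there.
\end{theorem}

The factor $\nu$ allows for the small change of the frequencies and of the
Lyapunov exponent. The proof in \cite{DGG16} rests on this same theorem, and we
do not reprove it. It is only an upper bound, and uses nothing about $\omega$
beyond a Diophantine condition. The exponent 14 matters to us only because
$\mu^2\delta^{-14}=o(\mu\delta^{-2})$ for $r>3$.

\subsection{Main result}

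Write the continued fraction of the ratio as
$\Omega=[a_1,\dots,a_j,\overline{a_{j+1},\dots,a_{j+m}}]$, and put
$P_i=\left(\begin{smallmatrix}a_i&1\\1&0\end{smallmatrix}\right)$. Let
$\lambda>1$ be the largest eigenvalue of $P_{j+1}\cdots P_{j+m}$, and
\begin{gather*}
  \gamma^*=\liminf_{|k|\to\infty}|k|\,|\scp k\omega|,\qquad
  C_0=(2\pi\rho\gamma^*)^{1/2},\\
  J_1=\tfrac12(\lambda^{1/2}+\lambda^{-1/2}),\qquad
  J_2=\tfrac12(\lambda+\lambda^{-1}).
\end{gather*}
The functions $h_1(\eps)\le h_2(\eps)\le h_3(\eps)$ are defined in
Section~\ref{sect:norm}, where we check that they are those of \cite{DGG16}. We
denote by $\ceps$ the points where $h_1=h_2$, and by $\weps$ the
\emph{transition values}, where $h_2=h_3$. A \emph{corner} is a jump of the
derivative.

\begin{theorem}[main result]\label{thm:main}
Consider the Hamiltonian~\eqref{eq:H} with $\Omega$ quadratic and $\mu=\eps^r$,
$r>3$. There is $K>0$ such that the following holds for all small $\eps$.
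\begin{itemize}
\item[\rm(a)]
$\displaystyle\max_{\theta\in\T^2}|\M(\theta)|\sim\frac\mu{\eps^{1/2}}
\exp\Bigl\{-\frac{C_0h_1(\eps)}{\eps^{1/4}}\Bigr\}$.
\item[\rm(b)]
If $|\ln(\eps/\weps)|\ge K\eps^{1/4}$ for every $\weps$, then $\M$ has exactly
four zeros, all simple: a maximum, a minimum and two saddles of $\Lc$.
\item[\rm(c)]
For $\eps$ as in {\rm(b)} and each zero $\theta^*$, the eigenvalue $m^*$ of
$\Df\M(\theta^*)$ of least modulus satisfies
\[
  |m^*|\succeq\mu\,\eps^{1/4}
  \exp\Bigl\{-\frac{C_0h_2(\eps)}{\eps^{1/4}}\Bigr\}.
\]
At the maximum and the minimum, $\succeq$ can be replaced by $\sim$. The same
is true at the saddles if also $|\ln(\eps/\ceps)|\ge K\eps^{1/4}$ for every
$\ceps$.
\end{itemize}
The functions $h_1$, $h_2$ are piecewise smooth and $4\ln\lambda$-periodic in
$\ln\eps$, with
\begin{equation}\label{eq:bounds}
  \min h_1=1,\qquad\max h_1\le J_1,\qquad\max h_2\le J_2.
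\end{equation}
The points $\ceps$ and the points $\weps$ form two disjoint nonempty sets, each
a finite union of geometric sequences of ratio $\lambda^{-4}$. The corners of
$h_1$ are exactly the $\ceps$, and those of $h_2$ are exactly the $\ceps$ and
the $\weps$. Thus each period contains at least one corner of $h_1$ and at
least two of $h_2$.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item
In \cite[Th.~1]{DGG16} the number of zeros is $4\kappa(\eps)$, with $\kappa$ a
periodic, piecewise constant positive integer, found to be 1 in all the cases
explored numerically. Part~(b) proves that $\kappa=1$ always. It also gives the
size of the excluded neighborhoods.
\item
In \cite[Th.~1(c)]{DGG16} the two-sided estimate is stated with only the
$\weps$ excluded. Near the $\ceps$, its upper half is false at the saddles
(Proposition~\ref{prop:sharp}), so the extra condition in~(c) cannot be
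dropped. That condition adds finitely many geometric sequences to the excluded
ones, and does not affect the lower bound. Every other assertion of that
theorem is contained in Theorem~\ref{thm:main}.
\end{enumerate}

\noindent\textbf{\emph{Organization of the paper.}}
Section~\ref{sect:quad} introduces the norm and its shortest vectors.
Section~\ref{sect:dom} describes the functions $h_i$ and estimates the
harmonics of $\Lc$. Parts (a--c) are deduced in Section~\ref{sect:just}.

\section{Lattice norms for a quadratic ratio}\label{sect:quad}

\subsection{The small divisor and its conjugate}

Let $z\mapsto z'$ be the conjugation of the field $\Q(\Omega)$, and consider
the linear forms
\[
  u(k)=\scp k\omega=k_1+k_2\Omega,\qquad
  v(k)=\frac{1+\Omega}{\Omega'-\Omega}\,(k_1+k_2\Omega').
\]
We have $k=k_2(-\Omega,1)+u(k)(1,0)$, and both $|\cdot|$ and $v$ take the value
$1+\Omega$ at $(-\Omega,1)$. This gives the first of the following relations,
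and the second is a direct computation:
\begin{equation}\label{eq:uv}
  |k|=|v(k)|+\Ord(|u(k)|),\qquad
  u(k)v(l)-u(l)v(k)=(1+\Omega)\det(k,l).
\end{equation}

\begin{lemma}\label{lm:U}
{\rm(a)} There is $U\in\mathrm{GL}(2,\Z)$ with $u(Uk)=\lambda^{-1}u(k)$ and
$v(Uk)=\pm\lambda v(k)$.

{\rm(b)} On $\Z^2\setminus\{0\}$, the product $|uv|$ attains a positive minimum
at some vector $k^0$, and this minimum is $\gamma^*$.
\end{lemma}

\begin{proof}
(a) If $x=1/(a_i+y)$, then $P_i(1,y)^\top=x^{-1}(1,x)^\top$. Iterating this
along the continued fraction, we get $T\omega=\lambda\omega$ for
$T=BP_{j+1}\cdots P_{j+m}B^{-1}$, where $B=P_1\cdots P_j$. By conjugation
$(1,\Omega')$ is the other eigenvector of $T$, with eigenvalue
$\pm\lambda^{-1}$. Take $U=(T^{-1})^\top$.

(b) Up to a constant factor, $uv$ is a quadratic form with integer
coefficients, and it does not vanish on $\Z^2\setminus\{0\}$. So $|uv|$ attains
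a minimum $\gamma>0$. By~\eqref{eq:uv},
$|k|\,|u(k)|=|u(k)v(k)|+\Ord(u(k)^2)$. If $|k|\to\infty$ with $|k|\,|u(k)|$
bounded, then $u(k)\to0$; hence $\gamma^*\ge\gamma$. The sequence $U^nk^0$
shows that $\gamma^*\le\gamma$.
\end{proof}

\subsection{Shortest vectors}\label{sect:norm}

Replacing $|k|$ by $|v(k)|$ in $\delta\beta_k/C_0$, we obtain a norm on $\R^2$,
\begin{equation}\label{eq:norm}
  \|k\|=\|k\|_\eps
  :=\frac1{C_0}\Bigl(\rho\,\delta\,|v(k)|+\frac\pi{2\delta}\,|u(k)|\Bigr).
\end{equation}
An integer vector is \emph{essential} if its entries are coprime. List the
essential vectors of $\Zc$ as $S_1,S_2,\dots$ in order of nondecreasing norm,
breaking ties arbitrarily, and define
\[
  h_i(\eps):=\|S_i\|_\eps.
\]
Thus $h_1$ is the least norm of a nonzero integer vector. The matrix $U$
permutes the essential vectors, and $\|Uk\|_\eps=\|k\|_{\lambda^4\eps}$. Hence
\emph{each $h_i$ is $4\ln\lambda$-periodic in $\ln\eps$}.

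By the inequality of arithmetic and geometric means,
$\|k\|\ge(|u(k)v(k)|/\gamma^*)^{1/2}\ge1$ on $\Z^2\setminus\{0\}$. Equality
holds for $k^0$, at the value $\eps_0$ that makes the two terms
in~\eqref{eq:norm} equal. Then
\[
  \|U^nk^0\|_\eps=\cosh\bigl(\tfrac14\ln(\eps/\eps_0)+n\ln\lambda\bigr),
  \qquad n\in\Z.
\]
These vectors are essential, by the minimality of $k^0$, and distinct up to
sign. Choose two consecutive values of $n$ for which the arguments of $\cosh$
enclose $0$. Both arguments have modulus at most $\ln\lambda$, and one of them
at most $\frac12\ln\lambda$. \emph{This proves~\eqref{eq:bounds}.}

For $\eps\le1$ and $k\in\Z^2\setminus\{0\}$, Lemma~\ref{lm:U}(b),
\eqref{eq:uv} and~\eqref{eq:norm} give
\begin{equation}\label{eq:sizes}
  \frac1{|k|}\preceq|u(k)|\preceq\delta\|k\|,\qquad
  |k|\preceq\frac{\|k\|}\delta\,,\qquad
  \beta_k=\Bigl(\frac{C_0}\delta+\Ord(\delta)\Bigr)\|k\|.
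\end{equation}
Since $h_2\le J_2$, it follows that
\begin{equation}\label{eq:S}
  |S_i|\sim\delta^{-1},\qquad|u(S_i)|\sim\delta,\qquad i=1,2.
\end{equation}

\begin{lemma}\label{lm:basis}
For every $\eps>0$:
\begin{itemize}
\item[\rm(a)] $h_1<h_3$;
\item[\rm(b)] $S_1,S_2$ is a basis of $\Z^2$, and $h_3\le2h_2$;
\item[\rm(c)] an integer vector $k=n_1S_1+n_2S_2$ satisfies
$|n_1|+|n_2|\preceq\|k\|$, and if $n_2\ne0$ and $k\ne\pm S_2$, then
$\|k\|\ge h_3$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $\|\cdot\|=\max(|p|,|q|)$ with $p=X+Y$ and $q=X-Y$, where $X$ is a
multiple of $v$ and $Y$ is a multiple of $u$. Suppose that $S_1,S_2,S_3$ all
have norm $h_1$. After changing the signs of these vectors and of $Y$ if
necessary, two of them satisfy $p=h_1$. Their difference $l\ne0$ has
$Y(l)=-X(l)$. For $k\in\Z^2$ put $z=u(k)/u(l)\in\Q(\Omega)$. Then
$z'=v(k)/v(l)$, so
\[
  p(k)=X(l)\,(z'-z),\qquad q(k)=X(l)\,(z'+z).
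\]
Now $z'+z$ is rational, while $z'-z$ is zero or irrational. As $p$ takes the
value $h_1$ on $\Z^2$, $|q|$ does not. So, up to sign, all three vectors
satisfy $p=h_1$ and $|q|<h_1$. Two of them then differ by a vector of norm less
than $h_1$, which is impossible.

(b) Complete $S_1$ to a basis $S_1,l$ and write $S_2=aS_1+nl$. We may assume
$n\ge1$ and, adding a multiple of $S_1$ to $l$, that $|a|\le n/2$. If $n\ge2$,
then $l$ is an essential vector other than $\pm S_1,\pm S_2$. But
$\|l\|\le h_2/n+h_1/2\le(h_1+h_2)/2<h_3$ by~(a), a contradiction. Hence $n=1$.
In particular $S_1+S_2$ is essential, and $h_3\le\|S_1+S_2\|\le2h_2$.

(c) By~\eqref{eq:uv}, $|\det(k,l)|\preceq\|k\|\,\|l\|$. Apply this to
$|n_1|=|\det(k,S_2)|$ and $|n_2|=|\det(k,S_1)|$. If $n_2\ne0$ and
$k\ne\pm S_2$, then $k$ is either a nonzero multiple of some $S_i$ with
$i\ge3$, or a multiple of $S_2$ of norm at least $2h_2\ge h_3$.
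\end{proof}

\noindent\textbf{Remark.}
In \cite[\S3]{DGG16}, the $h_i$ are the smallest values of functions
$g_k^*(\eps)$, over the essential $k\in\Zc$ with $|u(k)|<1/2$. One gets $g_k^*$
by writing $\delta\beta_k/C_0$ in terms of $|k|$ and $\gamma_k=|k|\,|u(k)|$,
and replacing these by $\lim_n\lambda^{-n}|U^nk|=|v(k)|$ and
$\lim_n\gamma_{U^nk}=|u(k)v(k)|$. Thus $g_k^*(\eps)=\|k\|_\eps$. For small
$\eps$, the vectors $S_1,S_2,S_3$ satisfy $|u|<1/2$ by~\eqref{eq:sizes}, so the
two definitions give the same periodic functions.

\section{Dominant harmonics of the splitting potential}\label{sect:dom}

\subsection{Corners and transition values}

The next proposition completes the proof of the assertions on $h_1$ and $h_2$
in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:corners}
The functions $h_1,h_2,h_3$ are continuous and piecewise smooth. Each period
contains finitely many points $\ceps$ and $\weps$, at least one of each kind,
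and no point is of both kinds. The corners of $h_1$ are the $\ceps$, and those
of $h_2$ are the $\ceps$ and the $\weps$. Moreover,
\begin{equation}\label{eq:gaps}
  h_2-h_1\succeq\min_{\ceps}|\ln(\eps/\ceps)|,\qquad
  h_3-h_2\succeq\min_{\weps}|\ln(\eps/\weps)|.
\end{equation}
\end{proposition}

\begin{proof}
For distinct $k,l\in\Zc$ we have $|u(k)|\ne|u(l)|$. So
$\|k\|_\eps-\|l\|_\eps=a\delta+b/\delta$ with $b\ne0$, and the two graphs meet
at most once, transversely. Since $h_3\le2J_2$, only finitely many graphs are
relevant on a compact interval of $\eps$. This gives the regularity and the
finiteness. It also shows that $h_2-h_1$ and $h_3-h_2$ have nonzero one-sided
derivatives at their zeros, and~\eqref{eq:gaps} follows by periodicity.

By Lemma~\ref{lm:basis}(a), no point is of both kinds. Hence near a point
$\ceps$, the functions $h_1$ and $h_2$ are the minimum and the maximum of two
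crossing graphs. Near a point $\weps$, $h_1$ is a single graph and $h_2$ is the
minimum of two or more crossing graphs. Near any other point, each is a single
graph. This identifies the corners.

If there were no $\ceps$, then $S_1$ would be locally constant in $\eps$, hence
constant. If there were no $\weps$, the same would hold for the set
$\{S_1,S_2\}$. Both contradict~\eqref{eq:bounds}, since
$\|k\|_\eps\to\infty$ as $\eps\to0$ for fixed $k\ne0$.
\end{proof}

\subsection{Estimates of the harmonics}

From now on $\eps$ is small and $\mu=\eps^r$ with $r>3$. Write
\[
  \Lc(\theta)=\sum_{k\in\Z^2}c_k\,\ee^{\ii\scp k\theta},\qquad
  A_i:=2|c_{S_i}|,\qquad
  E(h):=\frac\mu\delta\,\ee^{-C_0h/\delta}.
\]

\begin{lemma}\label{lm:harm}
{\rm(a)} For $i=1,2$, we have $A_i=\mu L_{S_i}(1+o(1))\sim E(h_i)$.

{\rm(b)} Uniformly for $1\le h\le2J_2$, we have
$\sum_{\|k\|\ge h}\|k\|^2|c_k|\preceq E(h)$.
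\end{lemma}

\begin{proof}
Since $|c_{-k}|=|c_k|$, we may take $k\in\Zc\setminus\{0\}$. We first pass from
Theorem~\ref{thm:DGS} to Fourier coefficients in the usual way
\cite{DGJS97,DGS04}. The $k$-th coefficient of $\Rc$ is
$\Rc_k=\ii k\,(c_k-\frac12\mu L_k\ee^{-\ii\sigma_k})$, and that of
$\Rc(\theta-\nu s\,\omega_\eps)$ is
$\Rc_k\ee^{-\ii\nu s\scp k{\omega_\eps}}$. Cauchy's estimate in $\theta$, at
$s=\pm\ii(\frac\pi2-\delta)$, gives
\[
  |\Rc_k|\preceq\mu^2\delta^{-14}\,
  \ee^{-(\rho-\delta)|k|-\nu(\frac\pi2-\delta)|\scp k{\omega_\eps}|}
  =\mu^2\delta^{-14}\,\ee^{-(1+\Ord(\delta))\beta_k}.
\]
By~\eqref{eq:sizes}, the last exponent is $-C_0\|k\|/\delta+\Ord(\|k\|)$, and
$1/|k|\preceq\delta\|k\|$. Using also~\eqref{eq:Lk}, we find a constant $C$
such that
\[
  \bigl|c_k-\tfrac12\mu L_k\ee^{-\ii\sigma_k}\bigr|
  \preceq\frac\mu{\eps^3}\,\ee^{C\|k\|}E(\|k\|),\qquad
  \mu L_k\preceq\ee^{C\|k\|}E(\|k\|).
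\]
By~\eqref{eq:Lk}, \eqref{eq:sizes} and~\eqref{eq:S}, we have
$\mu L_{S_i}\sim E(h_i)$. Since $\mu/\eps^3\to0$, this proves~(a).

If $\|k\|\ge h$ and $C_0/\delta\ge C+1$, then
\[
  |c_k|\preceq E(h)\,\ee^{C\|k\|-(C+1)(\|k\|-h)}\preceq E(h)\,\ee^{-\|k\|}.
\]
By Lemma~\ref{lm:basis}(c), there is $c>0$ independent of $\eps$ such that
\[
  \sum_k\|k\|^2\ee^{-\|k\|}\preceq\sum_{n\in\Z^2}\ee^{-c(|n_1|+|n_2|)}<\infty,
\]
and (b) follows.
\end{proof}

\section{Proof of the asymptotic estimates}\label{sect:just}

\subsection{Maximal splitting distance}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The maximum of $|\M|$ is at least the modulus of any one Fourier coefficient,
and at most the sum of all the moduli. By~\eqref{eq:sizes}, \eqref{eq:S} and
Lemma~\ref{lm:harm},
\[
  \frac{E(h_1)}\delta\sim|S_1|\,|c_{S_1}|\le\max|\M|
  \le\sum_k|k|\,|c_k|\preceq\frac{E(h_1)}\delta\,.\qedhere
\]
\end{proof}

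\subsection{Simple zeros and transversality}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Lemma~\ref{lm:basis}(b), the angles $\psi_i=\scp{S_i}\theta+\arg c_{S_i}$,
$i=1,2$, are global coordinates on $\T^2$. Put $\K(\psi)=\Lc(\theta)$. The
harmonics $\pm S_i$ contribute $A_i\cos\psi_i$ to $\K$. A general harmonic
$k=n_1S_1+n_2S_2$ becomes $\ee^{\ii(n_1\psi_1+n_2\psi_2)}$, with a coefficient
of modulus $|c_k|$.

The derivative $\partial_2\K$ contains only harmonics with $n_2\ne0$. Apart
from $\pm S_2$, these have norm at least $h_3$. Likewise, the harmonics of
$\partial_1\K$ other than $\pm S_1$ have norm at least $\min(h_3,2h_1)$. By
Lemmas~\ref{lm:basis}(c) and~\ref{lm:harm}, and since $1\le h_1\le h_2$, we get
in the $C^1$ norm
\[
  -\Bigl(\frac{\partial_1\K}{A_1},\frac{\partial_2\K}{A_2}\Bigr)
  =(\sin\psi_1,\sin\psi_2)+\Ord(\eta),\qquad
  \eta:=\ee^{-C_0(h_3-h_2)/\delta}+\ee^{-C_0/\delta}.
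\]
The implied constant does not depend on $K$. By~\eqref{eq:gaps}, $\eta$ is as
small as we wish if $K$ is large and $\eps$ is small.

The fixed map $(\sin\psi_1,\sin\psi_2)$ has four zeros on $\T^2$, all simple.
Hence so does any map close enough to it in $C^1$, and here the zeros move by
$\Ord(\eta)$. At these zeros,
\begin{equation}\label{eq:hess}
  \Df^2\K=-\begin{pmatrix}A_1&0\\0&A_2\end{pmatrix}
  \left[\begin{pmatrix}s_1&0\\0&s_2\end{pmatrix}+\Ord(\eta)\right],
\end{equation}
where each choice of signs $s_1,s_2=\pm1$ occurs once. The signs of the
determinant and of the first entry show that $s_1=s_2$ gives a maximum and a
minimum, and that $s_1=-s_2$ gives two saddles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We have $\Df\M(\theta^*)=\sum_{i,j}\partial_i\partial_j\K\cdot S_iS_j^\top$,
with $\det(S_1,S_2)=\pm1$. By~\eqref{eq:hess}, \eqref{eq:S} and
$A_2\preceq A_1$, the determinant $D$ and the trace $\tau$ of this symmetric
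matrix satisfy
\begin{equation}\label{eq:trace}
  |D|\sim A_1A_2,\qquad
  \tau=-s_1A_1|S_1|_2^2-s_2A_2|S_2|_2^2+\Ord(\eta A_1\delta^{-2}),
\end{equation}
where $|\cdot|_2$ is the Euclidean norm. Real numbers with $|a|\ge|b|$ satisfy
$|a|\le|a+b|+|ab|^{1/2}\le3|a|$. Applied to the two eigenvalues, this gives
\begin{equation}\label{eq:m}
  |m^*|\sim\frac{A_1A_2}{|\tau|+(A_1A_2)^{1/2}}\,.
\end{equation}
The denominator is always $\preceq A_1\delta^{-2}$. Hence
$|m^*|\succeq\delta^2A_2\sim\delta^2E(h_2)$, which is the stated lower bound.

The reverse bound holds as soon as $|\tau|\succeq A_1\delta^{-2}$.
By~\eqref{eq:trace}, this is so if $s_1=s_2$. It is also so for any signs if
$A_2/A_1\sim\ee^{-C_0(h_2-h_1)/\delta}$ is small enough. By~\eqref{eq:gaps},
that is the case when $K$ is large and $|\ln(\eps/\ceps)|\ge K\delta$ for every
$\ceps$.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete. We end by showing that the two
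main terms of the trace do cancel at the saddles near each small $\ceps$. This
cancellation is not taken into account in \cite[\S4.2]{DGG16}.

\begin{proposition}\label{prop:sharp}
For every small $\ceps$ there is $\eps$ with
$|\ln(\eps/\ceps)|\preceq\eps^{1/4}$, satisfying the condition of
Theorem~\ref{thm:main}(b), such that at both saddles
\[
  \frac{|m^*|}{\mu\,\eps^{1/4}\exp\{-C_0h_2(\eps)/\eps^{1/4}\}}
  \longrightarrow\infty\qquad\text{as }\ceps\to0.
\]
\end{proposition}

\begin{proof}
Let $k,l\in\Zc$ be the two shortest vectors at $\ceps$. By
Proposition~\ref{prop:corners} and periodicity, there is $c>0$, independent of
$\ceps$, such that on the interval $|\ln(\eps/\ceps)|\le c$ we have
\[
  \{S_1,S_2\}=\{k,l\},\qquad h_3-h_2\succeq1,\qquad
  h_2-h_1\succeq|\ln(\eps/\ceps)|,
\]
and $\|k\|-\|l\|$ changes sign at $\ceps$. On this interval, the condition of
Theorem~\ref{thm:main}(b) holds and $\eta=o(1)$. The quotient
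\[
  \frac{L_k|k|_2^2}{L_l|l|_2^2}\sim\ee^{-C_0(\|k\|-\|l\|)/\delta}
\]
is continuous in $\eps$, large at one endpoint and small at the other. Choose
$\eps$ where it equals $1$. Then $h_2-h_1\preceq\delta$, so
$|\ln(\eps/\ceps)|\preceq\delta$. By Lemma~\ref{lm:harm}(a),
$A_2|S_2|_2^2=A_1|S_1|_2^2(1+o(1))$. At the saddles, \eqref{eq:trace} therefore
gives $\tau=o(A_1\delta^{-2})$, and~\eqref{eq:m} gives
$|m^*|/(\delta^2A_2)\to\infty$.
\end{proof}

\end{document}
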